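\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem,hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Fact,sibling=theorem]{fact}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\declaretheorem[name=Algorithm,style=definition]{algo}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PM}{\operatorname{PM}}
\newcommand{\ends}{\operatorname{end}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Solve}{\mathrm{Solve}}
\newcommand{\Exch}{\mathrm{Exchange}}

\title{Submodular Maximization over Perfect Matchings in General Graphs}
\author{Claude}
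\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a monotone submodular function over the perfect matchings of an $n$-vertex graph. For bipartite graphs, Chekuri, Rohwedder, Singer, Vondr\'ak and Zenklusen recently obtained a logarithmic approximation in quasi-polynomial time by a reduction to Submodular Orienteering. Odd cycles break this reduction, and for general graphs all known guarantees lost a polynomial factor.

We give a deterministic quasi-polynomial time $\Omega(\log\log n/\log n)$-approximation for general graphs. Under the assumptions of the hardness result of Chekuri et al., this ratio is optimal. The guarantee extends to matchings of a prescribed size, to matchings with fairness quotas, and to subgraphs with lower and upper degree bounds, with no constraint violated.

The main ingredient is a separator theorem. Given only the graph and the edge costs, we compute quasi-polynomially many vertex partitions. Whatever the rewards are, an alternating cycle with the best (slightly discounted) ratio of reward to cost is cut into pieces of small reward by one of these partitions, and crosses it only polylogarithmically often.
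\end{abstract}

\section{Introduction}

Matroids, matroid intersection and matchings are the classical structures over which linear functions can be optimized efficiently. A basic question is how much of this survives when the objective is a monotone submodular function $f\colon 2^E\to\RR_+$. For the bases of one matroid the answer is a factor of $1-1/e$ \cite{CCPV11}. For the common bases of two matroids, and thus for bipartite perfect matchings, Chekuri, Rohwedder, Singer, Vondr\'ak and Zenklusen \cite{CRSVZ26} recently showed that the answer in quasi-polynomial time is essentially logarithmic. This paper treats the remaining case, perfect matchings in a general graph $G=(V,E)$.

The algorithm of \cite{CRSVZ26} improves a perfect matching $M$ by finding a valuable closed alternating walk and splitting it into alternating cycles. In a general graph no such splitting need exist. Take two triangles joined by an edge. This graph has a unique perfect matching, and yet a closed alternating walk visits all of its edges. The source of the trouble is that the two halves of a walk are optimized separately, so they can traverse the same edge of $M$ in opposite directions. To our knowledge, the best guarantee for general graphs was $\Omega(1/\min\{n,\sqrt{|E|}\log|E|\})$, where $n=|V|$. It follows by replacing $f$ with the square root of a linear function \cite{GHIM09,MST26}, or by taking the best single edge.

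We determine the quasi-polynomial time approximability of the problem. We show that an $\Omega(\log\log n/\log n)$-approximation is possible in every graph, which meets the conditional lower bound that \cite{CRSVZ26} proves for bipartite graphs. Our algorithm does not use walks. It splits the graph into vertex-disjoint pieces, so that solutions found in different pieces cannot conflict.

\subsection{Related work}

If the matching need not be perfect, local search gives a $(1/2-\epsilon)$-approximation \cite{LSV10,FNSW11}. Perfect matchings arose as the obstacle to satisfying fairness quotas exactly in submodular maximization \cite{ETNV24,MST26}, and the multilinear relaxation has a polynomial integrality gap for them \cite{ETNV24}. The closest work to ours is \cite{CRSVZ26}. Its authors expect their bicriteria algorithm, which may leave an $\epsilon$-fraction of the vertices unmatched, to carry over to general graphs. Their results with exact cardinality concern matroid intersection.

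Submodular Orienteering has a logarithmic approximation in quasi-polynomial time by the recursive greedy algorithm of Chekuri and P\'al \cite{CP05}. A factor of $\log\log n$ can be saved by guessing several vertices at once \cite{CP05,GN20}. In polynomial time, the ratios $n^{-\epsilon}$ \cite{RZ26} and $2^{-O(\sqrt{\log n\log\log n})}$ \cite{Roh26} are known. Through \cite{CRSVZ26}, these bounds apply to bipartite perfect matchings. Bamas, Li and Rohwedder \cite{BLR25} treat perfect matchings under many packing constraints, also by a reduction from bipartite graphs to directed paths.

We use several known ideas. Solving pieces one after another on residual functions is recursive greedy \cite{CP05}. Local search with an additive estimate for the value of removed elements is taken from \cite{CRSVZ26}. Guarantees that lose only on the submodular part of a mixed objective appear in \cite{SVW17}. Our structural argument draws on tight cut contraction \cite{Lov87}, region growing \cite{LR99,Sey95} and the round-or-cut method \cite{CFLP00}, and its aim resembles that of Arora's patching lemma \cite{Aro98}.

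\subsection{Our contributions}

\paragraph{Submodular Perfect Matching:}
We are given a graph $G=(V,E)$ on $n$ vertices that has a perfect matching, and a value oracle for a monotone submodular function $f\colon 2^E\to\RR_+$. We seek a perfect matching of maximum value. We assume without loss of generality that $f(\emptyset)=0$. Input numbers and oracle answers are rational, and running times omit a factor polynomial in their encoding length.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Submodular Perfect Matching has a deterministic $\Omega(\log\log n/\log n)$-approximation algorithm with running time $|E|^{\operatorname{polylog}(n)}$.

More generally, given also arbitrary costs $c\colon E\to\mathbb{Q}$, one can find in this time a perfect matching $B$ such that every perfect matching $O$ satisfies
\[
f(B)-c(B)\ \ge\ \frac{f(O)}{\alpha}-c(O)-\frac{2}{n^2}\max_{e\in E}f(\{e\}),
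\qquad\text{where } \alpha=O\!\left(\frac{\log n}{\log\log n}\right).
\]
\end{restatable}

By the following result, the ratio cannot be improved by more than a constant factor.

\begin{theorem}[\cite{CRSVZ26}]\label{thm:hard}
Assume the projection games conjecture and $\mathrm{NP}\not\subseteq\bigcap_{\epsilon>0}\mathrm{ZPTIME}(2^{n^\epsilon})$. Then Submodular Perfect Matching has no quasi-polynomial time $\omega(\log\log n/\log n)$-approximation, even in bipartite graphs.
\end{theorem}

Theorem~\ref{thm:main} rests on a statement about matchings in which submodularity plays no part. Fix a perfect matching $M$, and let $d\colon E\to\mathbb{Q}$ be a cost function that vanishes on $M$. A local search looks for an alternating cycle with a high ratio of reward to cost. We discount the reward by an exponent $1-\epsilon$, which slightly favors smaller cycles.

\begin{definition}\label{def:extremal}
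Let $O$ be a perfect matching such that $M\Delta O$ is a single cycle and $d(O)>0$. Let $p\colon E\to\RR_+$ be nonzero and supported on $O\setminus M$. The pair $(O,p)$ is \textbf{$\epsilon$-extremal} if
\[
\frac{d(N)}{d(O)}\ \ge\ \left(\frac{p(N)}{p(O)}\right)^{1-\epsilon}\qquad\text{for every perfect matching } N .
\]
\end{definition}

\begin{definition}
A \textbf{division} $(F;V_1,\dots,V_r)$ consists of a matching $F$ and a partition of the vertices not covered by $F$, such that each $G[V_i]$ has a perfect matching. A perfect matching \textbf{respects} the division if it is the union of $F$ and perfect matchings of the graphs $G[V_i]$.
\end{definition}

\begin{restatable}{theorem}{septhm}\label{thm:sep}
Given $G$, $M$, $d$ and an integer $1/\epsilon\ge2$, one can compute a list of divisions in deterministic time $|E|^{O(\epsilon^{-5}\log^3 n)}$ with the following property. For every $\epsilon$-extremal pair $(O,p)$, the matching $O$ respects a division $(F;V_1,\dots,V_r)$ in the list with $p(E[V_i])\le\epsilon\, p(O)$ for all $i$.
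\end{restatable}

The proof is a dichotomy. We ask for a cheap fractional perfect matching that has large value on every cut splitting the cycle in a balanced way. If there is none, the ellipsoid method produces a balanced cut that the cycle rarely crosses. If there is one, then the cycle is not extremal. To prove the latter, we compare optimal dual solutions for two nearby weight functions. After the nearly tight odd sets of both have been contracted, their difference is a vertex potential, and one of its level sets is a sparse balanced cut.

Inside a piece of a division the cycle has become a collection of paths, and nothing is extremal any more. We therefore start a new local search in each piece. The local searches are nested to depth about $\log n/\log\log n$, so we cannot afford to lose a constant factor in each of them. The form of the guarantee in Theorem~\ref{thm:main}, with no loss on the cost, makes the losses add up instead of multiply.

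Our algorithm is not polynomial. Whether the polynomial-time ratios of \cite{RZ26,Roh26} can be achieved in general graphs remains open.

\paragraph{Applications to fair matchings and degree constraints:}
A standard gadget extends Theorem~\ref{thm:main} to matchings that must cover a prescribed number of vertices from each of several groups.

\begin{restatable}{theorem}{fairthm}\label{thm:fair}
Let $V=U_1\sqcup\dots\sqcup U_r$ for any $r$, and let $0\le\ell_i\le u_i\le|U_i|$ be integers. Call a matching fair if it covers at least $\ell_i$ and at most $u_i$ vertices of each $U_i$. If a fair matching exists, then there is a deterministic quasi-polynomial time $\Omega(\log\log n/\log n)$-approximation for maximizing a monotone submodular function over fair matchings.
\end{restatable}

The case $r=1$ covers matchings with a prescribed number of edges. Subgraphs with lower and upper bounds on all degrees are also covered, with $2|E|$ in place of $n$. For this, give every edge its own two endpoints and let the copies of each original vertex form a group.

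\section{Preliminaries}

Graphs may have parallel edges but no loops. For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one endpoint in $S$ and $E[S]$ the set of edges with both endpoints in $S$. For $F\subseteq E$, let $V(F)$ be the set of vertices it covers. For $w,x\in\RR^E$ we write $w(F)=\sum_{e\in F}w(e)$ and $w(x)=\sum_e w(e)x(e)$.

Throughout, $n$ is the number of vertices of the input graph, and every graph we consider has at most $n$ vertices. We assume that $n$ exceeds a large constant, since otherwise all perfect matchings can be enumerated. We set
\[
k=\lceil\log_2 n\rceil,\qquad \sigma=\frac{1}{144k}.
\]

\paragraph{Submodular functions:}
The residual function $f_B(A)=f(A\cup B)-f(B)$ is again monotone and submodular. A \emph{marginal vector} of $f$ on $A=\{e_1,\dots,e_j\}$ is given by $u(e_i)=f(\{e_1,\dots,e_i\})-f(\{e_1,\dots,e_{i-1}\})$, with $u=0$ outside $A$. The following is standard.

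\begin{fact}\label{fact:marginal}
A marginal vector $u$ on $A$ satisfies $u\ge0$, $u(A)=f(A)$, and $u(F)\le f(F\cap A)$ for all $F\subseteq E$.
\end{fact}

\paragraph{Perfect matchings:}
Let $\PM(G)$ be the convex hull of the incidence vectors $\chi^N$ of the perfect matchings $N$ of $G$. We use Edmonds' duality theorem in the following form; see also \cite[Chapters 25 and 26]{Sch03}.

\begin{theorem}[\cite{Edm65}]\label{thm:edmonds}
Let $G$ have a perfect matching and let $w\in\RR^E$. There are $y\in\RR^V$, a laminar family $\cL$ of vertex sets of odd size, and numbers $z_S>0$ for $S\in\cL$, such that $\sum_v y_v+\sum_S z_S$ is the minimum weight of a perfect matching and
\begin{equation}\label{eq:dual}
w(uv)\ \ge\ y_u+y_v+\sum_{S\in\cL:\ uv\in\delta(S)}z_S\qquad\text{for all }uv\in E .
\end{equation}
\end{theorem}

\paragraph{Weights, potentials and ends:}
Fix a perfect matching $M$, and let $\bar v$ be the partner of $v$ in $M$. A \emph{weight} is a function $w\colon E\to\RR$ that vanishes on $M$. It is \emph{conservative} if $w(N)\ge0$ for every perfect matching $N$. A \emph{potential} is a function $\phi\colon V\to\RR$ with $\phi(\bar v)=-\phi(v)$ for all $v$. It defines the weight $\partial\phi(uv)=\phi(u)+\phi(v)$.

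An \emph{end} of a matching $F$ is an edge of $M$ with exactly one endpoint in $V(F)$, and $\ends(F)$ is the number of ends. For $s\ge0$, a weight $w$ is \emph{$s$-stable} if $w(F)\ge-s\cdot\ends(F)$ for every matching $F$. Stable weights are conservative.

\begin{fact}\label{fact:ends}
Let $F$ be a matching.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\ends(F)=0$, then $w(F)\ge0$ for every conservative $w$.
\item $\partial\phi(F)$ is the sum of $\phi$ over the covered endpoints of the ends of $F$. In particular, $\partial\phi$ sums to zero on every perfect matching.
\item If $w$ is $s$-stable and $F$ is contained in a perfect matching $N$, then $w(F)\le w(N)+s\cdot\ends(F)$.
\end{enumerate}
\end{fact}
\begin{proof}
In (a), edges of $M$ extend $F$ to a perfect matching. In (b), the terms of $v$ and $\bar v$ cancel when both are covered. In (c), the matchings $F$ and $N\setminus F$ have the same ends.
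\end{proof}

\section{Separators for extremal alternating cycles}

This section proves Theorem~\ref{thm:sep}, which we restate.

\septhm*

For $Z\subseteq V$, call a set $S\subseteq V$ \emph{$Z$-balanced} if both $Z\cap S$ and $Z\setminus S$ have at least $|Z|/12$ elements. The following lemma is the core of the proof.

\begin{lemma}\label{lem:key}
Let $M$ and $O$ be perfect matchings such that $C=M\Delta O$ is a single cycle, and let $\emptyset\neq Z\subseteq V(C)$. Let $P_0,P_1,P_2$ be vertex-disjoint subpaths of $C$, in this cyclic order, each containing at least $|Z|/4$ vertices of $Z$. Call the three subpaths of $C$ between them the gaps. Let $q$ and $w$ be weights such that
\begin{enumerate}[label=(\roman*),nosep]
\item $q$ vanishes outside the gaps, $\sum_e|q(e)|\le4$, and the gaps following $P_0,P_1,P_2$ have $q$-weight $1,1,-2$, respectively;
\item $w(O)=0$, and $w(N)\ge|q(N)|$ for every perfect matching $N$.
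\end{enumerate}
Then for every $x\in\PM(G)$ with $w(x)\le\sigma^2/72$ there is a $Z$-balanced set $S$ with $x(\delta(S))<2/\sigma$.
\end{lemma}

We first derive the theorem from the lemma. The lemma is then proved in Sections~\ref{sec:contract}--\ref{sec:keyproof}.

\subsection{From sparse cuts to divisions}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Set
\[
\lambda=\frac{\epsilon^2}{320}\cdot\frac{\sigma^2}{72},\qquad
\kappa=\frac{2}{\sigma\lambda},\qquad
t=\frac{192\kappa}{\epsilon^2}=O(\epsilon^{-4}\log^3 n).
\]

\emph{The list.} For every nonempty $Z\subseteq V$ with $|Z|\le t$, consider the linear program
\[
\mathrm{LP}(Z):\qquad \min\bigl\{d(x):\ x\in\PM(G),\ \ x(\delta(S))\ge2/\sigma\text{ for all $Z$-balanced }S\bigr\}.
\]
One can separate over $\PM(G)$ in polynomial time \cite{PR82}. The other constraints can be separated with one minimum cut computation for each possible set $S\cap Z$. We solve the program by the ellipsoid method \cite[Theorem 6.4.9]{GLS88}, and let $\cS(Z)$ consist of the polynomially many balanced sets returned by the separation oracle. All answers of the oracle remain valid if we drop the constraints of the balanced sets outside $\cS(Z)$. Hence dropping them does not change the optimal value, which is $+\infty$ if the program is infeasible.

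Now choose, in all possible ways, at most $48/\epsilon$ sets from $\bigcup_Z\cS(Z)$ and a matching $F$ with at most $2t$ edges. Partition $V\setminus V(F)$ by putting two vertices together if no chosen set separates them. Add the result to the list if it is a division. This takes time $|E|^{O(t/\epsilon)}$.

\emph{Terminals.} Let $(O,p)$ be $\epsilon$-extremal and $C=M\Delta O$. By scaling, assume $p(O)=d(O)=1$. Walk once around $C$, and mark the current edge whenever the $p$-weight collected since the last mark (or since the start) reaches $1/t$. Call the head of a marked edge a \emph{terminal}. There are between $1$ and $t$ terminals. They cut $C$ into \emph{segments}, each ending with a marked edge. Every segment has $p$-weight at least $1/t$, and less than $2/t$ without its marked edge.

\emph{Splitting a set of terminals.} Let $Z$ be a set of more than $\epsilon t/4$ terminals. We claim that
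\begin{equation}\label{eq:split}
|(M\cup O)\cap\delta(S)|<\kappa\qquad\text{for some }S\in\cS(Z).
\end{equation}
Choose three disjoint groups of $\lceil|Z|/4\rceil$ cyclically consecutive vertices of $Z$, with the remaining vertices of $Z$ spread as evenly as possible between the groups. Let $P_0,P_1,P_2$ be the subpaths spanned by the groups. Each gap consists of at least $(|Z|-5)/12\ge|Z|/20$ segments, so it has $p$-weight at least $\epsilon/80$. Define $q$ by scaling $p$ on the three gaps to the totals $1,1,-2$, and setting $q=0$ elsewhere. Then $|q(e)|\le(160/\epsilon)p(e)$ for all $e$. Since $q(N)=-q(O\setminus N)$, every perfect matching $N$ satisfies
\[
|q(N)|\le\frac{160}{\epsilon}\min\{p(N),1-p(N)\}.
\]
For $y\in(0,1]$ we have $y^{1-\epsilon}-y\ge\epsilon y\ln(1/y)\ge\epsilon y(1-y)$. Extremality therefore gives
\[
d(N)-p(N)\ge\frac{\epsilon}{2}\min\{p(N),1-p(N)\}.
\]
Thus $q$ and $w=(320/\epsilon^2)(d-p)$ satisfy the hypotheses of Lemma~\ref{lem:key}. Every $x\in\PM(G)$ with $d(x)\le\lambda$ has $w(x)\le\sigma^2/72$, so the optimal value of $\mathrm{LP}(Z)$ exceeds $\lambda$. The point $x=(1-\lambda)\chi^M+\lambda\chi^O$ has $d(x)=\lambda$, and hence $x(\delta(S))<2/\sigma$ for some $S\in\cS(Z)$. As $x\ge\lambda$ on $M\cup O$, this proves \eqref{eq:split}.

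\emph{The division.} Start with the single class $V$. While some class contains more than $\epsilon t/4$ terminals, let $Z$ be its set of terminals and split the class by the set from \eqref{eq:split}. Every class created in this way has more than $\epsilon t/48$ terminals. So we use fewer than $48/\epsilon$ sets, and their cuts together contain at most $48\kappa/\epsilon=\epsilon t/4$ edges of $M\cup O$.

Let $F$ consist of the marked edges and the edges of $O$ in these cuts. Then $|F|\le2t$. The sets we used and $F$ define a division $(F;V_1,\dots,V_r)$ in the list, and $O$ respects it.

Each $V_i$ lies in one final class $U$. A segment that meets $U$ either has its last terminal in $U$ or contains an edge of one of the cuts. There are at most $\epsilon t/4$ segments of each kind. Since $E[V_i]$ contains no marked edge, $p(E[V_i])\le(\epsilon t/2)(2/t)=\epsilon$.
\end{proof}

\subsection{Contracting nearly tight odd sets}\label{sec:contract}

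In a bipartite graph, a conservative weight becomes nonnegative when a suitable $\partial\phi$ is subtracted. This is false in general graphs. We show that the weight can still be made $\sigma$-stable, after a contraction that has little effect on cheap matchings. The contraction is used only in the analysis.

An \emph{$M$-partition} is a partition $\cP$ of $V$ with $|M\cap\delta(X)|=1$ for every part $X$. All parts then have odd size. The endpoint in $X$ of the edge of $M\cap\delta(X)$ is the \emph{base} of $X$. An edge is \emph{external} if it joins different parts. Let $V'$ be the set of bases and $M'$ the set of external edges of $M$. Then $M'$ is a perfect matching on $V'$.

A \emph{link} is a path in $G$ that has both endpoints and no inner vertex in $V'$, alternates between $E\setminus M$ and $M$, and starts and ends with an edge of $E\setminus M$. A link contains no edge of $M'$, and it has at least one external edge. It is \emph{clean} if it has exactly one, and \emph{dirty} otherwise. A clean link stays inside the two parts whose bases it joins.

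The \emph{contracted graph} $G'$ has vertex set $V'$. Its edges are those of $M'$ and, for every link, one edge joining the endpoints of the link. In $G'$, weights, potentials and ends refer to $M'$. We transfer weights and matchings to $G'$ as follows.
\begin{itemize}
\item For a weight $w$, let $w'(Q)=w(Q)$ for a clean link $Q$, let $w'(Q)=w(Q)+10$ for a dirty link $Q$, and let $w'=0$ on $M'$. By Fact~\ref{fact:ends}(b), $(w-\partial\phi)'=w'-\partial(\phi|_{V'})$.
\item For a perfect matching $N$, consider the cycles of $N\Delta M$. Discard those without an edge of $M'$. The others fall apart into links when the edges of $M'$ are deleted. These links and $N\cap M'$ form a perfect matching $N'$ of $G'$.
\end{itemize}
The \emph{excess} of $N$ is $\ex(N)=\sum_{X\in\cP}(|N\cap\delta(X)|-1)$. We call a weight $w$ \emph{$\sigma$-stable on $\cP$} if $w(F)\ge-\sigma\cdot\ends(F)$ for every matching $F$ all of whose ends lie in $M'$.

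\begin{lemma}\label{lem:transfer}
Let $\cP$ be an $M$-partition, $N$ a perfect matching of $G$, and $w$ a weight.
\begin{enumerate}[label=(\alph*),nosep]
\item If $S'\subseteq V'$ and $S$ is the union of the parts with base in $S'$, then $|N\cap\delta(S)|\le|N'\cap\delta(S')|+\ex(N)$.
\item If $w$ is conservative, then $w'(N')\le w(N)+5\ex(N)$.
\item If $w$ is conservative, then $w'(F')\ge0$ for every perfect matching $F'$ of $G'$ without dirty links.
\item If $w$ is $\sigma$-stable on $\cP$, then every matching $F'$ of $G'$ with $j$ dirty links has $w'(F')\ge9j-\sigma\cdot\ends(F')$. In particular, $w'$ is $\sigma$-stable.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the dirty links of $N'$ and the discarded cycles. All their external edges belong to $N$. Two consecutive external edges on such a link or cycle lie in $\delta(X)$, where $X$ is the part between them. Call such a pair a passage through $X$. Different passages through $X$ use disjoint pairs of edges of $N\cap\delta(X)$, and this set has odd size. So there are at most $\ex(N)/2$ passages in total.

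A dirty link with $i\ge2$ external edges has $i-1\ge i/2$ passages, and a discarded cycle with $i$ external edges has $i$ passages. Hence $N'$ has at most $\ex(N)/2$ dirty links, and at most $\ex(N)$ external edges of $N$ lie on dirty links or discarded cycles. Every other external edge of $N$ is in $M'$ or is the only external edge of a clean link. It lies in $\delta(S)$ exactly when the corresponding edge of $N'$ lies in $\delta(S')$. This proves (a). Part (b) follows because discarded cycles have nonnegative weight, by Fact~\ref{fact:ends}(a).

Now let $F'$ be a matching of $G'$, and let $F'_0$ be its set of clean links. These links lie in disjoint pairs of parts. Their edges outside $M$ therefore form a matching of $G$ with the same weight and the same ends as $F'_0$. Edges of $F'\cap M'$ affect neither weight nor ends. So (c) follows from Fact~\ref{fact:ends}(a).

For (d), note that $\ends(F'_0)\le\ends(F')+2j$, and so $w'(F'_0)\ge-\sigma(\ends(F')+2j)$. The edges outside $M$ of a single dirty link $Q$ form a matching with at most two ends, all in $M'$. Thus $w'(Q)\ge10-2\sigma$. Summing and using $4\sigma\le1$ gives (d).
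\end{proof}

\begin{lemma}\label{lem:contract}
Let $w$ be conservative and let $N$ be a random perfect matching. Let $\nu\colon V\to\RR_+$ be nonzero, with $\nu(v)\le\nu(V)/2$ for all $v$. There are an $M$-partition $\cP$ and a potential $\phi$ such that
\begin{enumerate}[label=(\alph*),nosep]
\item $\nu(X)\le\nu(V)/2$ for every part $X$;
\item $\EE[\ex(N)]\le\EE[w(N)]/\sigma$, and $\ex(O)=0$ for every perfect matching $O$ with $w(O)=0$;
\item $w-\partial\phi$ is $\sigma$-stable on $\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $y,\cL,z$ from Theorem~\ref{thm:edmonds}, and fix a vertex $o$. Replace $S\in\cL$ by its complement if $\nu(S)>\nu(V)/2$, or if $\nu(S)=\nu(V)/2$ and $o\in S$. Merge equal sets by adding their $z$-values. This changes no cut. Afterwards no two sets cover $V$, so $\cL$ is still laminar.

The minimum weight of a perfect matching is $0$. Summing \eqref{eq:dual} over a perfect matching $N$ gives
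\begin{equation}\label{eq:slack}
w(N)\ \ge\ \sum_{S\in\cL}z_S\bigl(|N\cap\delta(S)|-1\bigr),
\end{equation}
where every term is nonnegative. So a perfect matching of weight $0$, such as $M$, has exactly one edge in each $\delta(S)$, and its edges satisfy \eqref{eq:dual} with equality.

Choose $s\in[0,\sigma]$ uniformly at random, and select the sets $S\in\cL$ with
\[
\sum_{T\in\cL:\ T\supsetneq S}z_T\ \le\ s\ <\sum_{T\in\cL:\ T\supseteq S}z_T .
\]
The selected sets are disjoint. Together with the singletons of the remaining vertices they form an $M$-partition $\cP$ that satisfies (a). A set $S$ is selected with probability at most $z_S/\sigma$. By \eqref{eq:slack}, we can therefore fix $s$ so that (b) holds.

For an edge $e$, let $\dep(e)$ be the sum of $z_S$ over the sets $S\in\cL$ with $e\in E[S]$. If $\dep(e)>s$, then one of these sets is selected. Hence $\dep(e)\le\sigma$ for all $e\in M'$. With $Y_v=y_v+\sum_{S\ni v}z_S$, inequality \eqref{eq:dual} reads $w(uv)\ge Y_u+Y_v-2\dep(uv)$. Since equality holds on $M$, the function $\phi(v)=Y_v-\dep(v\bar v)$ is a potential, and
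\[
(w-\partial\phi)(uv)\ \ge\ \dep(u\bar u)+\dep(v\bar v)-2\dep(uv).
\]
Let $S^\circ=\{v\in S:\bar v\in S\}$, which omits exactly one vertex of $S$. Summing over a matching $F$ gives
\[
(w-\partial\phi)(F)\ \ge\ \sum_{S\in\cL}z_S\bigl(|V(F)\cap S^\circ|-2|F\cap E[S]|\bigr).
\]
Each bracket is at least $-1$. If $E[S]$ contains no end of $F$, then the bracket is even and hence nonnegative. So the sum is at least $-\sum_e\dep(e)$, where $e$ ranges over the ends of $F$. This proves (c).
\end{proof}

\subsection{From potentials to sparse cuts}

Suppose that two stable weights differ, up to a small error, by $\partial\phi$. We show that a matching which is cheap for both crosses some level set of $|\phi|$ only rarely. The reason is that the graph behaves like a bipartite graph wherever $|\phi|$ is large, with the sign of $\phi$ giving the two sides.

\begin{lemma}\label{lem:level}
Let $a$ and $b$ be $\sigma$-stable weights, $q$ a weight, and $\phi$ a potential with $\partial\phi=a-b+q$. Let $N$ be a random perfect matching such that $\EE[a(N)]\le1$, $\EE[b(N)]\le1$, and always $\sum_{e\in N}|q(e)|\le4$. Then for every $\rho\ge0$ there is a set $S$ with
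\[
\{v:|\phi(v)|\ge\rho+\tfrac78\}\ \subseteq\ S\ \subseteq\ \{v:|\phi(v)|>\rho+\tfrac18\}
\qquad\text{and}\qquad \EE\,|N\cap\delta(S)|<1/\sigma .
\]
\end{lemma}
\begin{proof}
From each edge of $M$ pick one endpoint with $\phi\ge0$. Let $V_+$ be the set of picked vertices and $V_-=V\setminus V_+$. Form a digraph on $V_+$ that has an arc from $\bar v$ to $u$ of length $a(uv)$ for every edge $uv$ with $u\in V_+$ and $v\in V_-$. A simple directed cycle corresponds to a matching without ends, and a simple directed path to a matching with at most two ends. So cycles have nonnegative length and paths have length at least $-2\sigma$.

For $u\in V_+$, let $\pi_a(u)\in[-2\sigma,0]$ be the least length of a possibly trivial path ending in $u$. Extend $\pi_a$ to a potential. Then $\tilde a=a-\partial\pi_a$ is nonnegative on all edges between $V_+$ and $V_-$. By Fact~\ref{fact:ends}(b), it is $3\sigma$-stable and $\tilde a(N)=a(N)$. Define $\pi_b$ and $\tilde b$ in the same way, and let $\psi=\phi-\pi_a+\pi_b$. Then
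\[
|\psi(v)-\phi(v)|\le2\sigma\ \text{ for all }v,\qquad \partial\psi=\tilde a-\tilde b+q .
\]

For $\xi\ge1/4$, give $v$ the sign $+1$ if $\psi(v)>\xi$, the sign $-1$ if $\psi(v)<-\xi$, and the sign $0$ otherwise. Vertices of sign $+1$ lie in $V_+$, and vertices of sign $-1$ lie in $V_-$. Let $S_\xi$ be the set of vertices with nonzero sign. Call an edge \emph{irregular at $\xi$} if the signs of its endpoints do not sum to zero. All edges of $\delta(S_\xi)$ are irregular. Let $I(\xi)$ be the expected number of edges of $N$ that are irregular at $\xi$, and let $J(\xi)=\int_\xi^\infty I(\zeta)\,d\zeta$. We claim that
\begin{equation}\label{eq:growth}
J(\xi)\le6+30\sigma I(\xi).
\end{equation}

Fix $\xi$ and an outcome of $N$. Let $F$ be the set of edges of $N$ with an endpoint in $S_\xi$, and let $j$ of them be irregular at $\xi$. The set $S_\xi$ is covered by $F$ and closed under taking partners. So every end of $F$ has a covered endpoint outside $S_\xi$, and $\ends(F)\le j$. Fact~\ref{fact:ends}(c) gives $\tilde a(F)\le a(N)+3\sigma j$. Each irregular edge has $\tilde a\ge-6\sigma$ by stability. Every other edge of $F$ joins $V_+$ to $V_-$ and has $\tilde a\ge0$. Therefore $\sum_{e\in F}|\tilde a(e)|\le a(N)+15\sigma j$. The same argument applies to $\tilde b$, and so
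\[
\sum_{e\in F}|\partial\psi(e)|\le a(N)+b(N)+4+30\sigma j .
\]
An edge $uv$ is irregular at $\zeta$ only if $\zeta$ or $-\zeta$ lies in the closed interval between $\psi(u)$ and $-\psi(v)$. The set of such $\zeta>0$ has measure at most $|\partial\psi(uv)|$. Moreover, an edge of $N$ that is irregular at some $\zeta\ge\xi$ belongs to $F$. Taking expectations proves \eqref{eq:growth}.

Suppose that $I(\xi)\ge1/\sigma$ for all $\xi\in[\rho+\frac14,\rho+\frac34]$. Then $J\le36\sigma I$ on this interval. In particular $J(\rho+\frac14)\le18\sigma n$, because $I\le n/2$. The function $J$ is continuous and piecewise linear, with slope $-I\le-J/(36\sigma)$ on the interval. Hence
\[
J(\rho+\tfrac12)\le18\sigma n\,e^{-1/(144\sigma)}=18\sigma n\,e^{-k}\le18\sigma .
\]
On the other hand $J(\rho+\frac12)\ge1/(4\sigma)$, a contradiction. So $I(\xi)<1/\sigma$ for some $\xi$ in the interval. Since $2\sigma<1/8$, the set $S=S_\xi$ has the required properties.
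\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:keyproof}

Write $x=\EE[\chi^N]$ for a random perfect matching $N$. Suppose for contradiction that $x(\delta(S))\ge2/\sigma$ for every $Z$-balanced set $S$. We contract twice, first for $w$ and then for $w+q$.

\paragraph{First contraction:}
Apply Lemma~\ref{lem:contract} to $w$ and $N$, with $\nu$ the indicator function of $Z$. This is allowed because $|Z|\ge3$. We obtain a partition $\cP_1$, a potential $\phi_1$, and a contracted graph $G'$. Let
\[
w_0=w-\partial\phi_1,\qquad w_1=w_0+q .
\]
By hypothesis (ii), both weights are conservative, both sum to $0$ on $O$, and $\EE[w_i(N)]\le2w(x)\le\sigma^2/36$. Also $\EE[\ex(N)]\le\sigma/36$. Lemma~\ref{lem:transfer}(b) gives
\[
\EE[w_i'(N')]\le\sigma/6\quad\text{and}\quad w_i'(O')\le0\qquad\text{for }i=0,1 .
\]
By Lemma~\ref{lem:transfer}(d), $w_0'$ is $\sigma$-stable.

We check that $w_1'$ is conservative. Let $F'$ be a perfect matching of $G'$ with $j$ dirty links. If $j=0$, use Lemma~\ref{lem:transfer}(c). Otherwise $w_0'(F')\ge9j$. The clean links of $F'$ are disjoint, so together they have $q$-weight at least $-4$, and so does each dirty link. Thus $w_1'(F')\ge9j-4(j+1)>0$. It follows that $w_0'(O')=w_1'(O')=0$.

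\paragraph{Second contraction:}
Apply Lemma~\ref{lem:contract} in $G'$ to $w_1'$ and $N'$, where $\nu(v)$ is now the number of vertices of $Z$ in the part of $\cP_1$ with base $v$. We obtain a partition $\cP_2$, a potential $\phi$, and a contracted graph $G''$ with vertex set $V''\subseteq V$ and perfect matching $M''\subseteq M$. Restrict $\phi$ to $V''$, and define on $G''$
\[
a=w_0'',\qquad b=w_1''-\partial\phi,\qquad \hat q=w_1''-w_0'' .
\]
Then $\partial\phi=a-b+\hat q$. By Lemma~\ref{lem:transfer}(d), $a$ and $b$ are $\sigma$-stable. Since $\EE[\ex(N')]\le1/6$ and $\ex(O')=0$, Lemma~\ref{lem:transfer}(b) and stability give
\[
\EE[a(N'')]\le1,\qquad \EE[b(N'')]\le1,\qquad a(O'')=b(O'')=0 .
\]
The penalties for dirty links cancel in $\hat q$, so $\hat q(e)$ is the sum of $q$ over the edges of $G$ that make up $e$. The edges of $N''$ are made up of disjoint paths of $G$, and hence $\sum_{e\in N''}|\hat q(e)|\le4$. So Lemma~\ref{lem:level} applies in $G''$.

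\paragraph{Blocks:}
For $v\in V''$, the \emph{block} of $v$ is the set of vertices of $G$ that the two contractions merge into $v$. The blocks partition $V$. If $S''\subseteq V''$ and $S$ is the union of the corresponding blocks, then two applications of Lemma~\ref{lem:transfer}(a) give
\begin{equation}\label{eq:lift}
x(\delta(S))\le\EE\,|N''\cap\delta(S'')|+1 .
\end{equation}
In particular, every block $X$ has $x(\delta(X))\le2$, so it is not $Z$-balanced. By Lemma~\ref{lem:contract}(a) it contains at most half of $Z$. It therefore contains fewer than $|Z|/12$ vertices of $Z$.

The matchings $M$ and $O$ have excess $0$ in both contractions. By Lemma~\ref{lem:transfer}(a), the block of $v$ is left by at most one edge of $O$, and by no edge of $M$ other than $v\bar v$. No block contains all of $C$. So if the block of $v$ meets $C$, it does so in a subpath that contains $v$. At most two of these subpaths meet $P_i$ without being contained in it. Consequently, for each $i$,
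\begin{equation}\label{eq:mass}
\text{the blocks of the vertices of $V''$ on $P_i$ contain at least }\tfrac{|Z|}{4}-2\cdot\tfrac{|Z|}{12}=\tfrac{|Z|}{12}\text{ vertices of }Z .
\end{equation}

\paragraph{The potential along $C$:}
Orient $C$ in the cyclic order of $P_0,P_1,P_2$. For $v\in V(C)$, let $\lev(v)$ be the $q$-weight of the subpath from the first vertex of $P_0$ to $v$. Then $\lev=i$ on $P_i$. Since $q(C)=0$, the subpath from any $u$ to any $v$ has $q$-weight $\lev(v)-\lev(u)$. In particular $\lev(\bar v)=\lev(v)$.

Let $u$ and $v$ be the tails of two different edges of $M''$ on $C$. The subpath of $C$ from $\bar u$ to $v$ corresponds to a matching $F\subseteq O''$ whose two ends are $u\bar u$ and $v\bar v$. We have $\partial\phi(F)=\phi(v)-\phi(u)$ and $\hat q(F)=\lev(v)-\lev(u)$. By stability and Fact~\ref{fact:ends}(c), both $a(F)$ and $b(F)$ lie in $[-2\sigma,2\sigma]$. So the values of $\phi-\lev$ at $u$ and at $v$ differ by at most $4\sigma$. Let $\mu$ be this value at one such tail. Since $|\phi(\bar v)|=|\phi(v)|$, we obtain
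\[
\bigl|\,|\phi(v)|-|\mu+i|\,\bigr|\le4\sigma<\tfrac18\qquad\text{for every }v\in V''\text{ on }P_i .
\]

Two of the numbers $|\mu|,|\mu+1|,|\mu+2|$ differ by exactly $1$, say $|\mu+i|=\rho$ and $|\mu+j|=\rho+1$. Lemma~\ref{lem:level} gives a set $S''\subseteq V''$ with $\EE\,|N''\cap\delta(S'')|<1/\sigma$ that contains all vertices of $V''$ on $P_j$ and none on $P_i$. Let $S$ be the union of the corresponding blocks. It is $Z$-balanced by \eqref{eq:mass}, and $x(\delta(S))<1/\sigma+1\le2/\sigma$ by \eqref{eq:lift}. This contradiction proves the lemma. \qed

\section{Approximation for Submodular Perfect Matching}

We now use Theorem~\ref{thm:sep} to prove the main result.

\mainthm*

If $f$ is identically zero, a minimum-cost perfect matching suffices. Otherwise we scale $f$ and $c$ so that $\max_e f(\{e\})=1$. All functions in the recursion are residual functions of $f$ restricted to subgraphs, so their singleton values are at most $1$.

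Let $H$ be the least integer with $k^H\ge n$. Then $H=O(\log n/\log\log n)$ and $H\le k$. Set $\epsilon=1/(4k^3)$ and
\[
\theta_h=n^{-4(H-h)-3},\qquad \alpha_0=1,\qquad
\beta_h=\frac{\alpha_{h-1}+1}{(1-1/k)^3},\qquad \alpha_h=\beta_h+1 .
\]
By induction, $\alpha_h\le(2h+1)(1-1/k)^{-3h}=O(H)$ for all $h\le H$.

We define procedures $\Solve_h(G,f,c)$ for $h=0,\dots,H$. Each returns a perfect matching $B$ of $G$. Level $h$ competes with solutions that collect their value on fewer than $k^h$ edges but pay for all of their edges:
\begin{equation}\label{eq:inv}
f(B)-c(B)\ \ge\ \frac{f(A)}{\alpha_h}-c(O)-2n\theta_h
\quad\text{for all perfect matchings $O$ and all $A\subseteq O$ with $|A|<k^h$.}
\end{equation}
For $h=0$ only $A=\emptyset$ is allowed, so a minimum-cost perfect matching satisfies \eqref{eq:inv}.

\subsection{Finding an improving exchange via divisions}

One step of the local search at level $h\ge1$ tries every division in the list and fills its pieces one after another, using level $h-1$.

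\begin{algo}[$\Exch_h(G,g,c)$]\label{alg:exchange}\leavevmode
\begin{enumerate}[nosep]
\item Compute a perfect matching $M$ that minimizes $c$. It is the first candidate.
\item Set $d=0$ on $M$, and $d(uv)=c(uv)-\frac12\bigl(c(u\bar u)+c(v\bar v)\bigr)+\theta_h$ for $uv\in E\setminus M$. Compute the list of Theorem~\ref{thm:sep} for $G,M,d,\epsilon$.
\item For every division $(F;V_1,\dots,V_r)$ in the list, compute for $i=1,\dots,r$
\[
R_i=\Solve_{h-1}\bigl(G[V_i],\ g_{F\cup R_1\cup\dots\cup R_{i-1}},\ (1+1/\alpha_{h-1})\,c\bigr),
\]
and add $F\cup R_1\cup\dots\cup R_r$ to the candidates.
\item Return a candidate $R$ that maximizes $g(R)-c(R)$.
\end{enumerate}
\end{algo}

Every candidate is a perfect matching, because the pieces are vertex-disjoint.

\begin{lemma}\label{lem:exchange}
Suppose that $\Solve_{h-1}$ satisfies \eqref{eq:inv}. The output $R$ of Algorithm~\ref{alg:exchange} satisfies $g(R)-c(R)\ge-c(M)$. If there are a perfect matching $O^*$ and a set $A\subseteq O^*$ with $|A|<k^h$ and
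\begin{equation}\label{eq:good}
g(A)\ \ge\ \beta_h\bigl(c(O^*)-c(M)+n\theta_h\bigr),
\end{equation}
then $g(R)-c(R)\ge-c(M)+\theta_h/n$.
\end{lemma}
\begin{proof}
The first claim holds because $M$ is a candidate. For the second, write $\theta=\theta_h$, $\beta=\beta_h$ and $\alpha=\alpha_{h-1}$. Every perfect matching $N$ has $d(N)=c(N)-c(M)+\theta|N\setminus M|$. In particular, $d(C)>0$ for every $M$-alternating cycle $C$.

Let $p$ be a marginal vector of $g$ on $A$, with each entry rounded down to a multiple of $\theta$. Then $p(A)\ge g(A)-n\theta/2$. By \eqref{eq:good} and $\beta\ge1$, we get $p(O^*)\ge\beta d(O^*)$ and $p(O^*)>0$. If $p(M)>0$, then $g(M)\ge p(M)\ge\theta$ and the candidate $M$ suffices. So assume that $p$ vanishes on $M$. Then some cycle $C_0$ of $M\Delta O^*$ has $p(C_0)\ge\beta d(C_0)>0$.

\emph{An extremal pair.} Among all $M$-alternating cycles of $G$, let $C$ maximize $p(C)^{1-\epsilon}/d(C)$. Let $O=M\Delta C$ and $\tau=p(C)$, and let $p_C$ equal $p$ on $C$ and $0$ elsewhere. If $N\Delta M$ consists of the cycles $C_1,C_2,\dots$, then
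\[
p_C(N)^{1-\epsilon}\le\sum_j p(C_j)^{1-\epsilon}\le\frac{\tau^{1-\epsilon}}{d(C)}\,d(N).
\]
So $(O,p_C)$ is $\epsilon$-extremal. We have $\tau\ge\theta$ by the rounding, $p(C_0)\le n$, and $\theta/n\ge n^{-4H}$. The choice of $C$ gives
\begin{equation}\label{eq:ratio}
\frac{\tau}{d(C)}\ \ge\ \Bigl(\frac{\tau}{p(C_0)}\Bigr)^{\epsilon}\,\frac{p(C_0)}{d(C_0)}\ \ge\ n^{-4H\epsilon}\beta\ \ge\ \Bigl(1-\frac1k\Bigr)\beta ,
\end{equation}
where the last step uses $4H\epsilon\ln n\le1/k$.

\emph{A good candidate.} By Theorem~\ref{thm:sep}, $O$ respects a division $(F;V_1,\dots,V_r)$ in the list with $p_C(E[V_i])\le\epsilon\tau$ for all $i$. The support of $p_C$ lies in $A\cap O$. Hence fewer than $k$ of the sets $E[V_i]$ contain $k^{h-1}$ or more of its edges. Remove the edges in these sets from the support, and call the remainder $A'$. By Fact~\ref{fact:marginal},
\[
g(A')\ge p(A')\ge(1-k\epsilon)\tau\ge(1-1/k)\tau .
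\]

Let $R^*=F\cup R_1\cup\dots\cup R_r$ be the candidate for this division, and let $g_i$ be the function passed to the $i$-th call. Put $\gamma=1+1/\alpha$, $A_i=A'\cap E[V_i]$ and $O_i=O\cap E[V_i]$. Since $|A_i|<k^{h-1}$, guarantee \eqref{eq:inv} gives
\[
g_i(R_i)-\gamma c(R_i)\ \ge\ g_i(A_i)/\alpha-\gamma c(O_i)-2n\theta_{h-1}.
\]
We have $\sum_i g_i(R_i)\le g(R^*)$. By submodularity and $F\subseteq R^*$, we also have $\sum_i g_i(A_i)\ge g_{R^*}(A')\ge g(A')-g(R^*)$. Sum over the $r\le n/2$ pieces and subtract $\gamma c(F)$ from both sides. As $\theta_{h-1}=\theta/n^4$, this yields
\[
g(R^*)-\gamma c(R^*)\ \ge\ \bigl(g(A')-g(R^*)\bigr)/\alpha-\gamma c(O)-\theta/n^2 .
\]
Moving $g(R^*)/\alpha$ to the left and dividing by $\gamma$, we get
\[
g(R^*)-c(R^*)\ \ge\ \frac{(1-1/k)\tau}{\alpha+1}-c(O)-\frac{\theta}{n^2}.
\]
By \eqref{eq:ratio} and the definition of $\beta$, we have $c(O)-c(M)\le d(C)\le(1-1/k)^2\tau/(\alpha+1)$. Therefore
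\[
g(R^*)-c(R^*)+c(M)\ \ge\ \frac{(1-1/k)\tau}{k(\alpha+1)}-\frac{\theta}{n^2}\ \ge\ \frac{\theta}{n},
\]
because $\tau\ge\theta$, $k(\alpha+1)=O(\log^2n)$, and $n$ is large.
\end{proof}

\subsection{The full Submodular Perfect Matching algorithm}

As in \cite{CRSVZ26}, the gain from new edges is measured by the residual function of the current matching $B$, and the loss from removed edges by a marginal vector on $B$. We merge this vector into the cost function.

\begin{algo}[$\Solve_h(G,f,c)$]\label{alg:solve}\leavevmode
\begin{enumerate}[nosep]
\item Let $B$ be a perfect matching that minimizes $c$. If $h=0$, return $B$. Otherwise set $\hat c=(1+1/\beta_h)\,c$.
\item Let $u$ be a marginal vector of $f$ on $B$, and compute $R=\Exch_h(G,f_B,\hat c-u)$.
\item If $f(R)-\hat c(R)\ge f(B)-\hat c(B)+\theta_h/n$, set $B=R$ and go to step 2. Otherwise return $B$.
\end{enumerate}
\end{algo}

\subsection{Analysis of approximation guarantee}

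We prove \eqref{eq:inv} by induction on $h$. Let $h\ge1$, write $\theta=\theta_h$ and $\beta=\beta_h$, and consider the last iteration of Algorithm~\ref{alg:solve}. Let $\tilde c=\hat c-u$, and let $M$ be the minimizer of $\tilde c$ computed in the call to $\Exch_h$.

Submodularity and Fact~\ref{fact:marginal} give $f(R)\ge f_B(R)+f(R\cap B)\ge f_B(R)+u(R)$. Also $f(B)-\hat c(B)=-\tilde c(B)$. Since the algorithm stopped,
\[
f_B(R)-\tilde c(R)\ \le\ f(R)-\hat c(R)\ <\ -\tilde c(B)+\theta/n\ \le\ -\tilde c(M)+\theta/n .
\]
Lemma~\ref{lem:exchange} now has two consequences. First, $\tilde c(M)>\tilde c(B)-\theta/n$. Second, \eqref{eq:good} fails for $f_B$ and $\tilde c$. So for every perfect matching $O$ and every $A\subseteq O$ with $|A|<k^h$,
\[
\frac{f(A)-f(B)}{\beta}\ \le\ \frac{f_B(A)}{\beta}\ <\ \tilde c(O)-\tilde c(M)+n\theta\ \le\ \hat c(O)-\hat c(B)+f(B)+2n\theta .
\]
Rearranging gives
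\[
\Bigl(1+\frac1\beta\Bigr)\bigl(f(B)-c(B)+c(O)\bigr)\ \ge\ \frac{f(A)}{\beta}-2n\theta .
\]
Since $\alpha_h=\beta+1$, this implies \eqref{eq:inv}.

For $h=H$ we may take $A=O$, and $2n\theta_H=2/n^2$. This is the general inequality of Theorem~\ref{thm:main}, with $\alpha=\alpha_H$. For Submodular Perfect Matching, first delete all edges that lie in no perfect matching, and then take $c=0$. The optimum is now at least $\max_e f(\{e\})$, so the ratio is at least $1/\alpha_H-2/n^2=\Omega(\log\log n/\log n)$.

\subsection{Analysis of running time}

In Algorithm~\ref{alg:solve}, the initial matching minimizes $\hat c$, and $0\le f(B)\le n/2$ throughout. So $f(B)-\hat c(B)$ increases by at most $n/2$ in total, and there are at most $n^2/\theta_h=n^{O(H)}$ iterations. Each iteration computes a list of $|E|^{O(\epsilon^{-5}\log^3n)}=|E|^{O(\log^{18}n)}$ divisions, and makes at most $n/2$ calls to level $h-1$ for each of them. The recursion has depth $H\le k$, so the total time is $|E|^{O(\log^{19}n)}$.

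Every cost function in the recursion arises from $c$ by at most $2H$ multiplications with rationals of polylogarithmic encoding length and at most $H$ subtractions of marginal vectors. All numbers therefore have polynomial encoding length. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Exact fairness quotas}

\fairthm*

\begin{proof}
For each $i$, add $|U_i|-\ell_i$ new vertices adjacent to all of $U_i$, and call $u_i-\ell_i$ of them optional. If the total number of vertices is now odd, add one more optional vertex with no neighbor in $V$. Finally, join every two optional vertices by an edge.

A perfect matching of the new graph matches at least $|U_i|-u_i$ and at most $|U_i|-\ell_i$ vertices of $U_i$ to new vertices. Its restriction to $E$ is therefore fair. Conversely, given a fair matching, match its uncovered vertices to new vertices, using the non-optional ones first. Only optional vertices remain. Their number is even, so they can be matched to each other.

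The new graph has at most $2n+1$ vertices. Apply Theorem~\ref{thm:main} to it with the monotone submodular function $F\mapsto f(F\cap E)$.
\end{proof}

\section{Tool and Computational Resource Disclosure}
This paper, including its proofs, was written by an AI model. No proof relies on computer calculation, and none has been formally verified.

\end{document}
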